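\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Dv}{\nabla_\omega}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the pathwise isometry formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the isometry formula of Ananova and Cont for pathwise integrals, under its original assumptions: any dimension, any H\"older exponent $\nu>(\sqrt3-1)/2$, and partitions whose mesh need not vanish. The proof rests on one inequality, obtained by applying the mean value theorem to the first-order Taylor polynomial of the functional, viewed as a function of its base point. The quadratic variations are then computed without the functional chain rule, iterated integrals or the change of variable formula.
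\end{abstract}

\tableofcontents
\newpage

F\"ollmer \cite{follmer} showed that the It\^o formula holds along any single path $\omega$ which has a quadratic variation $[\omega]_\pi$ along a sequence of partitions $\pi$. Using the derivatives of Dupire \cite{dupire}, Cont and Fourni\'e \cite{CF} extended his integral to path-dependent integrands $\Dv F$. Ananova and Cont \cite[Theorem 2.1]{AC17} then proved that this integral satisfies an It\^o isometry path by path. In dimension one it reads
\[
[F(\cdot,\omega)]_\pi(t)=\Big[\int_0^\cdot \Dv F(s,\omega)\,d^\pi\omega\Big]_\pi(t)=\int_0^t|\Dv F(s,\omega)|^2\,d[\omega]_\pi(s).
\]

Their proof has two parts. The first is the following estimate along a $\nu$-H\"older path:
\begin{equation}\label{eq.rem}
\big|F(t,\omega)-F(s,\omega)-\Dv F(s,\omega)\cdot(\omega(t)-\omega(s))\big|\le C\,(t-s)^{\nu+\nu^2}.
\end{equation}
To obtain it, they apply a functional chain rule \cite[Proposition 5.26]{cont} to $F$ and then to $\Dv F$, rearrange the iterated integrals by Fubini's theorem, and estimate the result along polygonal approximations of $\omega$. The second part passes from $F(\cdot,\omega)$ to the integral. It uses the functional change of variable formula, with a separate argument for each of its two correction terms.

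We replace both parts by one application of the mean value theorem. Fix $a\in\Rr^d$ and consider
\[
G(u,z)=F(u,z)+\Dv F(u,z)\cdot(a-z(u)).
\]
For $a=\omega(t)$, the remainder in \eqref{eq.rem} is an increment of $G$. In the vertical derivative of $G$ the first-order terms cancel, so a jump of $z$ changes $G$ very little as long as $z$ is close to $a$. This bounds the remainder along any step path (Lemma \ref{lem.stair}). Used with many jumps, the bound gives \eqref{eq.rem}. Used with one jump, it shows that $F(\cdot,\omega)$ and the integral differ by a path of finite variation.

The estimate \eqref{eq.rem} has been taken up several times. Cont and Perkowski \cite{CP} quote it to prove an isometry for $p$-th variation. Ananova \cite{An}, Bielert \cite{bielert} and Gao and Li \cite{GL} obtain, respectively, stability estimates, higher-order expansions and a better exponent. They work under stronger hypotheses and again use the chain rule and Fubini's theorem. Closest to our argument is the recent work of Ananova and Cont \cite[Section 3.1]{AC26}, which uses step paths and no chain rule. It assumes, however, that $\Dv F$ is Lipschitz for the supremum norm, and this does not follow from the hypotheses of the isometry formula (Remark \ref{rem.lip}). The cancellation in $G$ is what allows us to use step paths without that assumption.

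Several ingredients are borrowed. The functional $G$ is the analogue of the auxiliary function in the classical proof of Taylor's formula with Cauchy's remainder. The splitting into horizontal and vertical increments comes from \cite{dupire,CF}. The choice of the approximation scale in Lemma \ref{lem.rem} and the interpolation inequality in Step 1 of the main proof are those of \cite{AC17}, and Lemma \ref{lem.stair} is a discrete counterpart of the integral representation found there. No result of \cite{AC17} is assumed.

\medskip
\noindent{\bf Outline} Section \ref{sec.prelim} contains the definitions. Section \ref{sec.iso} states and proves the isometry formula (Theorem \ref{thm.iso}). The statement presupposes that the integral exists, which \cite{AC17} takes from \cite{CF}. Since that result is stated for partitions with vanishing mesh, Section \ref{sec.exist} checks that vanishing oscillation is enough.

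\section{Non-anticipative functionals and the pathwise integral}\label{sec.prelim}

We work in the setting of \cite{AC17,CF}. For a c\`adl\`ag path $x\in D([0,T],\Rr^d)$ and $e\in\Rr^d$, write
\[
x_t=x(t\wedge\cdot),\qquad x_{t-}=x\mathbf 1_{[0,t)}+x(t-)\mathbf 1_{[t,T]},\qquad x_t^e=x_t+e\mathbf 1_{[t,T]}.
\]
The stopped paths $(t,x_t)$ form a space $\Lambda_T^d$, with distance
\[
d_\infty((t,x),(s,y))=|t-s|+\|x_t-y_s\|_\infty.
\]
A \emph{non-anticipative functional} is a measurable map $F$ on $\Lambda_T^d$, and we write $F(t,x)=F(t,x_t)$. It is \emph{left-continuous} if $F(s,y)\to F(t,x)$ whenever $(s,y)\to(t,x)$ for $d_\infty$ with $s<t$. It is \emph{boundedness-preserving} if, for each compact $B\subset\Rr^d$, it is bounded on the set of $B$-valued stopped paths.

\begin{definition}
The horizontal derivative $\Dh F(t,x)$, for $t<T$, is the right derivative at $0$ of $h\mapsto F(t+h,x_t)$. The vertical derivative $\Dv F(t,x)$ is the gradient at $0$ of $e\mapsto F(t,x_t^e)$, when this map is differentiable at $0$. We write $F\in\mathbb C^{1,k}_b(\Lambda_T^d)$ if
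\begin{itemize}
\item $\Dh F$ exists and each $\Dh F(t,\cdot)$ is continuous for the supremum norm;
\item $F,\Dv F,\dots,\Dv^kF$ exist and are left-continuous;
\item $\Dh F,\Dv F,\dots,\Dv^kF$ are boundedness-preserving.
\end{itemize}
\end{definition}

Let $\pi^n=(0=t^n_0<\dots<t^n_{m(n)}=T)$, $n\ge1$, be partitions of $[0,T]$. We write $t_i$ for $t^n_i$ and $\Delta_iZ=Z(t_{i+1})-Z(t_i)$. Sums and maxima are always restricted to $0\le i<m(n)$. Throughout, $\omega$ is a continuous path satisfying the following condition, which is automatic when the mesh of $\pi^n$ tends to zero.

\begin{hyp}[Vanishing oscillation]\label{ass.osc}
\[
\osc(\omega,\pi^n):=\max_i\sup_{t\in[t_i,t_{i+1}]}|\omega(t)-\omega(t_i)|\longrightarrow0 .
\]
\end{hyp}

\begin{definition}
A continuous path $Z$ belongs to $Q_\pi([0,T],\Rr^d)$ if the limit
\[
[Z]_\pi(t)=\lim_{n\to\infty}\sum_{t_{i+1}\le t}\Delta_iZ\;{}^t\!\Delta_iZ
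\]
exists for all $t\in[0,T]$ and is continuous in $t$.
\end{definition}

Let $\omega\in Q_\pi([0,T],\Rr^d)$ and write $\langle P,Q\rangle=\operatorname{tr}(PQ)$. For every bounded left-continuous matrix-valued function $H$,
\begin{equation}\label{eq.weak}
\sum_{t_i\le t}\langle H(t_i),\Delta_i\omega\;{}^t\!\Delta_i\omega\rangle\longrightarrow\int_0^t\langle H,d[\omega]_\pi\rangle .
\end{equation}
This is the usual weak convergence argument \cite{follmer}. For $v\in\Rr^d$, the measures with mass $(v\cdot\Delta_i\omega)^2$ at $t_i$ converge weakly to a measure without atoms, while $H\mathbf 1_{[0,t]}$ has at most countably many discontinuities; polarization then gives \eqref{eq.weak}. Summing over $t_i\le t$ or over $t_{i+1}\le t$ gives the same limit, by Assumption \ref{ass.osc}.

Finally, let
\[
\omega^n=\sum_i\omega(t_{i+1})\mathbf 1_{[t_i,t_{i+1})}+\omega(T)\mathbf 1_{\{T\}},\qquad \omega^n_{0-}:=\omega_0 .
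\]
This path jumps by $\Delta_i\omega$ at $t_i$, has no jump at $T$, and satisfies $\|\omega^n-\omega\|_\infty\le2\osc(\omega,\pi^n)$. The \emph{pathwise integral} is
\begin{equation}\label{eq.int}
\int_0^t\Dv F(s,\omega)\,d^\pi\omega=\lim_{n\to\infty}I^n(t),\qquad
I^n(t)=\sum_{t_i\le t}\Dv F(t_i,\omega^n_{t_i-})\cdot\Delta_i\omega .
\end{equation}
For $F\in\mathbb C^{1,2}_b(\Lambda_T^d)$ and vanishing mesh, the limit exists by \cite{CF}. Proposition \ref{prop.exist} shows that it exists in all the cases considered below.

\section{Isometry property via the mean value theorem}\label{sec.iso}

\subsection{The isometry formula}

The theorem involves two more assumptions.

\begin{hyp}[Lipschitz continuity]\label{ass.lip}
There is a constant $K$ such that $|F(t,x)-F(t,y)|\le K\|x_t-y_t\|_\infty$ for all $t,x,y$.
\end{hyp}

\begin{hyp}\label{ass.F}
$\max_i|F(t_{i+1},\omega)-F(t_i,\omega)|\to0$ as $n\to\infty$.
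\end{hyp}

\begin{theorem}[Pathwise isometry formula {\cite[Theorem 2.1]{AC17}}]\label{thm.iso}
Let $\omega\in Q_\pi([0,T],\Rr^d)$ be $\nu$-H\"older continuous with $\nu>(\sqrt3-1)/2$. Let $F\in\mathbb C^{1,2}_b(\Lambda_T^d)$ with $\Dv F\in\mathbb C^{1,1}_b(\Lambda_T^d)$. Under Assumptions \ref{ass.osc}, \ref{ass.lip} and \ref{ass.F}, for all $t\in[0,T]$,
\begin{equation}\label{eq.iso}
\begin{split}
[F(\cdot,\omega)]_\pi(t)&=\Big[\int_0^\cdot\Dv F(s,\omega)\,d^\pi\omega\Big]_\pi(t)\\
&=\int_0^t\langle\Dv F(s,\omega)\;{}^t\Dv F(s,\omega),d[\omega]_\pi(s)\rangle .
\end{split}
\end{equation}
The second equality holds without Assumption \ref{ass.F}.
\end{theorem}

Lowering $\nu$ if necessary, we assume $\nu\le1/2$. The condition on $\nu$ then gives
\[
\beta:=\nu+\nu^2\in(1/2,1).
\]
Let $L$ be the $\nu$-H\"older constant of $\omega$, and let $B$ be a closed ball containing its range. Since the derivatives of $F$ are boundedness-preserving, there is a constant $M$ such that, at all $B$-valued stopped paths,
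\[
|\Dv F|\le M,\qquad |\Dv^2F|\le M,\qquad |\Dh F|+\operatorname{diam}(B)\,|\Dh\Dv F|\le M .
\]
Here matrices carry the operator norm.

\subsection{A mean value inequality along step paths}

A \emph{horizontal step} leads from a stopped path $(u,z_u)$ to $(v,z_u)$, where $v\ge u$. A \emph{vertical step} of size $|e|$ leads from $(u,z_u)$ to $(u,z_u^e)$.

\begin{lemma}\label{lem.stair}
Suppose that $(t,y_t)$ is reached from $(s,x_s)$ in finitely many steps, and that the sizes of the vertical steps add up to $V$. Suppose also that each stopped path $(u,z_u)$ in this sequence is $B$-valued and satisfies $|y(t)-z(u)|\le\rho$. Then
\[
\big|F(t,y)-F(s,x)-\Dv F(s,x)\cdot(y(t)-x(s))\big|\le M\,(t-s+\rho V).
\]
\end{lemma}

\begin{proof}
Put $a=y(t)$ and $G(u,z)=F(u,z)+\Dv F(u,z)\cdot(a-z(u))$. The left-hand side is $|G(t,y)-G(s,x)|$, and the product rule gives
\[
\Dh G=\Dh F+\Dh\Dv F\cdot(a-z(u)),\qquad \Dv G=\Dv^2F\,(a-z(u)).
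\]
Along a horizontal step, $r\mapsto G(r,z_u)$ is left-continuous, because $F$ and $\Dv F$ are, and has a right derivative bounded by $M$. It is therefore continuous and changes by at most $M(v-u)$. Along a vertical step, the derivative of $\theta\mapsto G(u,z_u^{\theta e})$ on $[0,1]$ is bounded by $M\rho|e|$, because balls are convex. So $G$ changes by at most $M\rho|e|$. Summing over the steps gives the result.
\end{proof}

\begin{lemma}\label{lem.rem}
There is a constant $C$ such that \eqref{eq.rem} holds for all $0\le s<t\le T$.
\end{lemma}

\begin{proof}
Let $h=t-s$, $N=\lceil h^{-\nu}\rceil$ and $u_k=s+kh/N$. Define $y=\omega$ on $[0,s]$, $y=\omega(u_k)$ on $[u_k,u_{k+1})$ for $0\le k<N$, and $y=\omega(t)$ on $[t,T]$. The distance $\|y_t-\omega_t\|_\infty$ and each of the $N$ jumps of $y$ are at most $L(h/N)^\nu\le Lh^\beta$.

The stopped path $(t,y_t)$ is reached from $(s,\omega_s)$ by alternating horizontal and vertical steps, with $\rho=Lh^\nu$ and $V\le NLh^\beta$. By Assumption \ref{ass.lip} and Lemma \ref{lem.stair}, the left-hand side of \eqref{eq.rem} is at most
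\[
KLh^\beta+Mh+ML^2(Nh^\nu)\,h^\beta .
\]
Since $Nh^\nu\le1+T^\nu$ and $h\le T^{1-\beta}h^\beta$, this is at most $Ch^\beta$.
\end{proof}

\subsection{Computation of the quadratic variations}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.iso}}]
Write $Y(t)=F(t,\omega)$ and $\phi(t)=\Dv F(t,\omega)$, and let $I(t)$ be the integral \eqref{eq.int}. The function $\phi$ is bounded and left-continuous, and $Y$ is continuous by Lemma \ref{lem.rem}. Put $p=1/\beta\in(1,2)$. For $Z:[0,T]\to\Rr$, let $E^n(Z)$ be the vector with entries $\Delta_iZ-\phi(t_i)\cdot\Delta_i\omega$.

\smallskip
\emph{Step 1: a criterion.} We claim that $[Z]_\pi(t)$ equals the last integral in \eqref{eq.iso} whenever
\[
\text{(a)}\quad\sup_n\|E^n(Z)\|_{\ell^p}<\infty\qquad\text{and}\qquad\text{(b)}\quad\max_i|\Delta_iZ|\to0 .
\]
Indeed, (b) and Assumption \ref{ass.osc} give $\|E^n(Z)\|_{\ell^\infty}\to0$, so
\[
\|E^n(Z)\|_{\ell^2}^2\le\|E^n(Z)\|_{\ell^\infty}^{2-p}\,\|E^n(Z)\|_{\ell^p}^p\longrightarrow0 .
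\]
The claim follows from the triangle inequality in $\ell^2$ and \eqref{eq.weak} with $H=\phi\,{}^t\phi$.

\smallskip
\emph{Step 2: the functional.} Lemma \ref{lem.rem} gives $\|E^n(Y)\|_{\ell^p}^p\le C^pT$, which is (a) for $Y$. Condition (b) for $Y$ is Assumption \ref{ass.F}.

\smallskip
\emph{Step 3: the integral.} Let $A^n(t)=F(t,\omega^n)-I^n(t)$. Lemma \ref{lem.stair}, applied to one horizontal step, shows that $F(\cdot,\omega^n_{t_i})$ is $M$-Lipschitz on $[t_i,t_{i+1}]$. Hence $A^n$ is $M$-Lipschitz on each $[t_i,t_{i+1})$, is continuous at $T$, and jumps at $t_i\in(0,T)$ by
\begin{equation}\label{eq.jump}
J_i=F(t_i,\omega^n_{t_i})-F(t_i,\omega^n_{t_i-})-\Dv F(t_i,\omega^n_{t_i-})\cdot\Delta_i\omega .
\end{equation}
The same lemma, applied to one vertical step, gives $|J_i|\le M|\Delta_i\omega|^2$. By Assumption \ref{ass.lip}, $A^n$ converges pointwise to $A=Y-I$. With $q=\operatorname{tr}[\omega]_\pi$, we obtain
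\[
|A(t)-A(s)|\le M\big(t-s+q(t)-q(s)\big),\qquad s\le t .
\]
In particular $I$ is continuous, and it satisfies (a), because
\[
\|E^n(I)\|_{\ell^p}\le\|E^n(Y)\|_{\ell^p}+\sum_i|\Delta_iA|\le CT^{\beta}+M(T+q(T)).
\]

If the mesh vanishes, (b) for $I$ follows from continuity. In general, suppose that (b) fails. Then, along a subsequence, some intervals of $\pi^n$ converge to an interval $[s,t]$ with $I(s)\ne I(t)$. By Assumption \ref{ass.osc}, $\omega$ is constant on $[s,t]$. The sum $I^n(t)-I^n(s)$ therefore has at most one non-zero term, and this term is bounded by $M\osc(\omega,\pi^n)$. Thus $I(s)=I(t)$, a contradiction.

Step 1 now applies to both $Y$ and $I$. Assumption \ref{ass.F} was used only to verify (b) for $Y$.
\end{proof}

\begin{remark}[Choice of partitions]
The partitions need not be nested. Moreover, Assumption \ref{ass.osc} always holds for the partitions of hitting times studied in \cite[Section 2.2]{AC17}. The second equality in \eqref{eq.iso} therefore holds along them without the requirement, made there, that the quadratic variation be strictly increasing.
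\end{remark}

\begin{remark}[The vertical derivative need not be Lipschitz]\label{rem.lip}
Let $d=1$ and let $\psi$ be smooth with compact support and $\psi'(0)=1$. Put $g(b,r)=r\,\psi(r^{-1/3}b)$ for $0<r\le1$, and $g(b,0)=0$. Then $g$ is Lipschitz, and $g$, $\partial_bg$, $\partial_b^2g$ are bounded and continuous. Consequently
\[
F(t,x)=t\,g\big(x(t),|x(0)|\wedge1\big)
\]
satisfies Assumption \ref{ass.lip} and the differentiability hypotheses of Theorem \ref{thm.iso}. But $\Dv F(t,x)=t\,|x(0)|^{2/3}$ when $x(t)=0$ and $|x(0)|\le1$. So $\Dv F$ is not Lipschitz, even locally, and $F$ falls outside the hypotheses of \cite[Section 3.1]{AC26} and \cite{GL}.
\end{remark}

\section{Existence of the integral under vanishing oscillation}\label{sec.exist}

For completeness, we check that the convergence argument of \cite{follmer,CF} does not require a vanishing mesh.

\begin{proposition}\label{prop.exist}
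Under the hypotheses of Theorem \ref{thm.iso}, with or without Assumption \ref{ass.F}, the limit \eqref{eq.int} exists for every $t\in[0,T]$.
\end{proposition}

\begin{proof}
Since $F(t,\omega^n)\to F(t,\omega)$, it is enough to show that $A^n(t)$ converges. Define $J_0$ by \eqref{eq.jump} as well. The description of $A^n$ in Step 3, which involves no passage to the limit, gives
\[
A^n(t)=F(0,\omega)+\int_0^t\Dh F(u,\omega^n)\,du+\sum_{t_i\le t}J_i .
\]
The integral converges by dominated convergence. Write $H=\Dv^2F$. By Taylor's formula,
\[
J_i=\tfrac12\langle H(t_i,\xi_i),\Delta_i\omega\;{}^t\!\Delta_i\omega\rangle
\]
for some $\xi_i$ on the segment joining $\omega^n_{t_i-}$ to $\omega^n_{t_i}$. In particular $\|\xi_i-\omega_{t_i}\|_\infty\le2\osc(\omega,\pi^n)$. In view of \eqref{eq.weak}, it remains to show that
\[
S_n:=\sum_i|H(t_i,\xi_i)-H(t_i,\omega)|\,|\Delta_i\omega|^2\longrightarrow0 .
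\]

Fix $\varepsilon>0$. Since $H$ is left-continuous and $\omega$ is continuous, for each $u\in(0,T]$ there is $\eta_u\in(0,u)$ such that
\[
|H(r,x)-H(r,\omega)|\le\varepsilon\quad\text{if } r\in U_u:=(u-\eta_u,u)\text{ and }\|x_r-\omega_r\|_\infty<\eta_u .
\]
Distinct points $u$ outside $\bigcup_vU_v$ have disjoint intervals $U_u$, so there are at most countably many such points. The measure $dq$ has no atoms, so by inner regularity the complement of some finite union $U$ of these intervals has $dq$-measure less than $\varepsilon$. This complement is closed, and weak convergence gives $\sum_{t_i\notin U}|\Delta_i\omega|^2\le\varepsilon$ for large $n$. For large $n$ we also have $|H(t_i,\xi_i)-H(t_i,\omega)|\le\varepsilon$ whenever $t_i\in U$. Hence $\limsup_nS_n\le\varepsilon\,(q(T)+2M)$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{remark}[Convention for the Riemann sums]
Definition \eqref{eq.int} is that of \cite{CF} and \cite[Theorem 1.5]{AC17}, written for a continuous path. The display which follows that theorem in \cite{AC17} has $\omega^n_{t_i}$ in place of $\omega^n_{t_i-}$. With that convention, Taylor's formula at the other end of the jump gives $J_i$ the same form with the opposite sign. The bound $|J_i|\le M|\Delta_i\omega|^2$ still holds, and so do Proposition \ref{prop.exist} and Theorem \ref{thm.iso}.
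\end{remark}

\end{document}
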